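\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[hcentering,hscale=0.73,vscale=0.79]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{mvconj}{Conjecture}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newlist{enumthm}{enumerate}{1}
\setlist[enumthm,1]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
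\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\skp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Finite Orthogonal Groups with the Same Generic Orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generic orbit of a finite group $G\leq \Or(d)$, given as a bare set of points, may also be a generic orbit of other groups. We determine these groups: they arise from $G$ by reversing the multiplication in some of its four-dimensional quaternionic constituents. In dimension at most $15$, all of them are isomorphic to $G$.

From dimension $38$ on this is no longer true, and the number of isomorphism types can grow exponentially with the dimension. This disproves a conjecture of Mixon and Vose [arXiv:2411.17434], and shows that their bound of two generic orbits for recovering a finite orthogonal group is sharp.
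\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a Euclidean space of dimension $d$, and let $G$ be a finite subgroup of $\Or(V)$. The \textbf{Gram matrix} of the orbit $Gv$ is
\[ \Gamma(v)=\bigl(\skp{gv,hv}\bigr)_{g,h\in G}. \]
It determines the orbit up to \textbf{congruence}, that is, up to a linear isometry of its span. The \textbf{Gram graph} retains less. It is the complete graph on $Gv$, with loops, in which the edge from $x$ to $y$ has label $\skp{x,y}$, and isomorphisms of Gram graphs are allowed to rename the labels.

The symmetries of orbits have been studied in convex geometry and in frame theory~\cite{Babai,FL16,FL18,VW}. A recurring difficulty is that every orbit of $G$ may have more symmetries than $G$ provides. Mixon and Vose~\cite[Problem~1.1]{MV}, motivated by the detection of symmetry in data, posed the inverse problem: how many generic orbits determine an unknown group $G$? They proved that one orbit determines a finite unitary group up to isomorphism, and that two orbits determine a finite orthogonal group. They left open whether the second orbit is needed, and proposed the following.

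\begin{mvconj}[{\cite[Section~2]{MV}}]
The Gram graph of one generic orbit determines a finite group $G\leq\Or(V)$ up to isomorphism.
\end{mvconj}

They verified this for groups of prime order and for $d=2$. More recently, Bodmann and Sabnam~\cite{BS} gave an optimization procedure that looks for a group law compatible with a given Gram matrix, without claiming that this law is unique.

In this paper we disprove the conjecture, and we describe exactly what a single generic orbit leaves undetermined. The method comes from the work of Friese and Ladisch~\cite{FL16} on orbit polytopes. They encode an orbit by a matrix of the form $(f(g^{-1}h))_{g,h}$, replace the starting point by a vector of indeterminates, and locate the matrix in the simple components of the group algebra. They do this to find the permutations of $G$ that preserve the matrix. We do it to find the \emph{group laws} on the set $G$ that produce the matrix.

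\subsection{Illustrating examples}
The four points $(\pm1,\pm1)$ form an orbit of a cyclic group of rotations, and also of the group of diagonal sign matrices. This ambiguity is an accident. A typical orbit of the second group is an oblong rectangle, so the square is generic only for the first.

Next, let the binary tetrahedral group $2T$ act on the quaternions $\HH$ by left multiplication. For every $v\neq0$ we have $2T\cdot v=v\cdot(v^{-1}\,2T\,v)$, so the orbit also belongs to a group of right multiplications. This time no special choice of $v$ is involved.

Finally, take a finite group $A\leq\Or(U)$ and surjective homomorphisms $\chi\colon A\to C_3$ and $\psi\colon 2T\to C_3$. The two groups
\[ G^{\pm}=\{(a,q)\in A\times 2T \mid \chi(a)=\psi(q)^{\pm1}\} \]
act on $U\oplus\HH$. The bijection $(a,q)\mapsto(a,q^{-1})$ from $G^+$ to $G^-$ is not a homomorphism, but it preserves the Gram matrix of every orbit. The two groups are still isomorphic, because an automorphism of $2T$ carries $\psi$ to $\psi^{-1}$. Our counterexamples replace $2T$ by a subgroup of $(2T)^8$ that has no such automorphism.

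Exchanging left and right multiplications is a familiar device in the construction of isospectral manifolds~\cite{Szabo}. Quaternion groups also occur as exceptions in the study of colored complete Cayley graphs (see~\cite{AM}).

\subsection{Groups with the same generic orbit: results}
A \textbf{quaternionic line} of $G$ is a representation on $\HH$ by left multiplication, through a homomorphism of $G$ onto a nonabelian group of unit quaternions. Let $J$ be a set of isomorphism classes of quaternionic lines that occur in $V$. Write $V=U\oplus V_J$, where $V_J$ is the sum of the corresponding isotypic components and $U$ is its orthogonal complement. Then $G\leq A\times Q$, where $A\leq\Or(U)$ and $Q\leq\Or(V_J)$ are the two projections of $G$.

We call $J$ \textbf{detachable} if $G$ contains $1\times Q'$, where $Q'$ is the commutator subgroup. In this case
\[ G^J=\{(a,q^{-1})\mid (a,q)\in G\} \]
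is a subgroup of $\Or(V)$, which we call a \textbf{partial opposite} of $G$. For $g=(a,q)$ we write $g^J=(a,q^{-1})$. The empty set is detachable, and $G^\emptyset=G$.

Generic points are defined in Section~\ref{sec:generic}. They form the complement of a proper algebraic subset of $V$.

\begin{introthm}\label{t:class}
Let $G\leq \Or(V)$ be finite and $v\in V$.
\begin{enumthm}
\item If $J$ is detachable, there is $\tau_J\in\Or(V)$, depending on $v$, with $\tau_J(g^Jv)=gv$ for all $g\in G$. The point $v$ is generic for $G$ if and only if it is generic for $G^J$.
\item Suppose that $v$ is generic for $G$, that $w$ is generic for a finite group $H\leq\Or(W)$, and that $Gv$ and $Hw$ are congruent. Then $H\cong G^J$ for some detachable $J$.
\item Suppose that $v$ is generic for $G$ and that $Gv$ spans $V$. Then $J\mapsto\tau_JG^J\tau_J^{-1}$ is a bijection from the detachable sets onto the finite groups $H\leq\Or(V)$ for which $v$ is generic and $Hv=Gv$.
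\end{enumthm}
\end{introthm}

Thus a generic orbit determines $G$ up to isomorphism exactly when all partial opposites of $G$ are isomorphic to $G$. A spanning generic orbit determines $G$ as a set of matrices exactly when no nonempty set is detachable.

\subsection{Isomorphism types: results}
Partial opposites need not be isomorphic.

\begin{introthm}\label{t:counter}
For every $d\geq38$, there are non-isomorphic groups $G,H\leq\Or(d)$ of order $21\cdot2^{18}$ such that $Gv$ and $Hv$ are congruent for every $v\in\R^d$.
\end{introthm}

Since the statement concerns every $v$, it refutes the conjecture however genericity is defined. It also shows that knowing the values of the labels does not help. Together with the two-orbit theorem of~\cite{MV}, it answers the question of Mixon and Vose on abstract recovery in the real case: two generic orbits are sufficient and, in general, necessary.

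Let $N(d)$ be the largest number of pairwise non-isomorphic finite subgroups of $\Or(d)$ with a common generic orbit.

\begin{introthm}\label{t:count}
We have $N(d)=1$ for $d\leq15$, and
\[ 2^{\lfloor d/38\rfloor}\leq N(d)\leq2^{\lfloor d/4\rfloor}\quad\text{for all }d. \]
\end{introthm}

For many groups, the Gram graph says as much about the isomorphism type as the orbit does. This gives a corrected form of the conjecture.

\begin{introthm}\label{t:graph}
Let $G\leq\Or(V)$ be finite. Suppose that the image of $G$ in each irreducible constituent of $V$ is neither cyclic of order $4$ nor dicyclic. If a generic orbit of $G$ and a generic orbit of a finite group $H\leq\Or(W)$ have isomorphic Gram graphs, then $H$ is isomorphic to a partial opposite of $G$.

In particular, $H\cong G$ if $G$ is perfect or if $|G|$ is not divisible by $4$.
\end{introthm}

\subsection{Outline}
Section~\ref{sec:prelim} collects facts about real group algebras, and Section~\ref{sec:generic} introduces generic points. We study partial opposites in Section~\ref{sec:opp} and prove Theorem~\ref{t:class} in Section~\ref{sec:laws}. Section~\ref{sec:small} deals with small dimensions. In Section~\ref{sec:code} we construct groups from a code over $\F_4$, and prove Theorems~\ref{t:counter} and~\ref{t:count}. Theorem~\ref{t:graph} is proved in Section~\ref{sec:graph}. We end with two open questions.

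\section{Generalities}\label{sec:prelim}

All representations are real and orthogonal. We write $\Irr V$ for the set of isomorphism classes of irreducible constituents of $V$.

Let $G$ be a finite group. The space $\R^G$ has an orthonormal basis $(\delta_g)_{g\in G}$, and $G$ acts on it by $\lambda(g)\delta_h=\delta_{gh}$. Let $\cR$ be the algebra of matrices commuting with $\lambda(G)$. It consists of the matrices $(f(g^{-1}h))_{g,h}$ with $f\colon G\to\R$, so $\cR\delta_1=\R^G$.

We recall its structure (see~\cite[\S\S12--13]{Serre}). For an irreducible representation $S$, let $E_S\subseteq\R^G$ be the isotypic component and $e_S$ the orthogonal projection onto it. The $e_S$ are central in $\cR$, and $\cR$ is the direct sum of the simple algebras $\cR_S=e_S\cR$. The algebra $D=\End_G(S)$ is $\R$, $\C$ or $\HH$, and $E_S$ is an orthogonal sum of $n=\dim S/\dim D$ copies of $S$. Hence $\cR_S\cong M_n(D)$, and transposition corresponds to the conjugate transpose. The vector $\xi_S=e_S\delta_1$ satisfies
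\begin{equation}\label{eq:xi}
\lambda(g)\xi_S=e_S\delta_g \quad\text{and}\quad \cR_S\,\xi_S=E_S.
\end{equation}

We call $S$ a \textbf{line} if $n=1$. In this case $E_S$ is irreducible. The span of $\lambda(G)|_{E_S}$ is then a division algebra $\K\in\{\R,\C,\HH\}$ of dimension $\dim E_S$, and it is closed under transposition. The map $b\mapsto b\,\xi_S$ identifies $\K$ with $E_S$, isometrically up to a scalar. Under this identification $\xi_S=1$, and $\lambda(g)$ is left multiplication by an element $q_S(g)\in\K$ of norm one. The case $\K=\HH$ gives the quaternionic lines of the introduction.

The finite subgroups of the group $\Sp(1)$ of unit quaternions are cyclic, dicyclic, or conjugate to one of the binary polyhedral groups $2T$, $2O$, $2I$ (see~\cite{CS}). We count the quaternion group $Q_8$ as dicyclic. All these groups are generated by two elements, and the nonabelian ones have order divisible by $4$. Both $2O$ and $2I$ contain a conjugate of
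\[ 2T=\{\pm1,\pm i,\pm j,\pm k,\tfrac12(\pm1\pm i\pm j\pm k)\}. \]

\begin{lemma}\label{l:sides}
Let $\K\in\{\R,\C,\HH\}$, and let $\cD\subseteq\End_\R(\K)$ be a division algebra of dimension $\dim\K$ that contains the identity and is closed under transposition. Then $\cD$ is the algebra of left multiplications or the algebra of right multiplications.
\end{lemma}

\begin{proof}
A symmetric element of $\cD$ has a real eigenvalue, and so is a scalar. Thus $\cD$ is the sum of the scalars and its skew-symmetric part, and each skew-symmetric element of $\cD$ has a scalar square. This settles the cases $\K=\R$ and $\K=\C$.

A skew-symmetric map of $\HH$ has the form $x\mapsto ux+xu'$, with $u$ and $u'$ purely imaginary. Its square is a scalar plus the map $x\mapsto2uxu'$. If $u$ and $u'$ are both nonzero, the latter map is not a scalar, since otherwise $u$ would be central. So the skew-symmetric part of $\cD$ is a three-dimensional space contained in the union of the two three-dimensional spaces $\{x\mapsto ux\}$ and $\{x\mapsto xu'\}$. It must be one of them.
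\end{proof}

For a representation $V$ of $G$, faithful or not, let $\cS(V)\subseteq\cR$ be the linear span of the Gram matrices $\Gamma(v)$, $v\in V$.

\begin{lemma}\label{l:span}
The space $\cS(V)$ consists of the symmetric matrices in $\bigoplus_{S\in\Irr V}\cR_S$. The algebra generated by $\cS(V)$ is
\[ \bigoplus_{\substack{S\in\Irr V\\ S\text{ a line}}}\R e_S\ \oplus \bigoplus_{\substack{S\in\Irr V\\ S\text{ not a line}}}\cR_S. \]
\end{lemma}

\begin{proof}
Define $T_v\colon\R^G\to V$ by $T_v\delta_g=gv$. Every $G$-homomorphism from $\R^G$ to $V$ has this form, and $\Gamma(v)=T_v^tT_v$. The products $T_v^tT_w$ span the space of $G$-endomorphisms of $\R^G$ that factor through a sum of copies of $V$. This space is $\bigoplus_{S\in\Irr V}\cR_S$. By polarization, $\cS(V)$ is spanned by the matrices $T_v^tT_w+T_w^tT_v$, which proves the first claim.

The Hermitian matrices in $M_1(D)$ are the real numbers. For $n\geq2$, the Hermitian matrices generate $M_n(D)$, since the matrix units satisfy $\varepsilon_{ii}(x\varepsilon_{ij}+\bar x\varepsilon_{ji})=x\varepsilon_{ij}$ for $i\neq j$ and $x\in D$.
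\end{proof}

\section{Generic points}\label{sec:generic}

We will consider several group laws on the same finite set $G$. The objects of Section~\ref{sec:prelim} that belong to a law $*$ are written $\lambda^*$, $\cR^*$, $\cS^*$, $\Gamma^*$, and so on.

Let $\fL$ be the family of the following subspaces of $\R^{G\times G}$:
\begin{itemize}
\item the spaces $\cS^*(W)$, where $*$ is any group law on the set $G$ and $W$ is any representation of $(G,*)$;
\item the spaces defined by equality of two given matrix entries.
\end{itemize}
By Lemma~\ref{l:span}, this family is finite. It depends only on the set $G$, and is invariant under relabeling the elements of $G$.

Following~\cite[Section~4]{FL16}, we compare $v$ with a vector $X=(X_1,\dots,X_d)^t$ of indeterminates. The entries of $\Gamma(X)$ are quadratic forms. This matrix satisfies the linear equations of a subspace $L$ if and only if $\cS(V)\subseteq L$.

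\begin{defi}
Let $G\leq\Or(V)$ be finite. A point $v\in V$, and its orbit, are called \textbf{generic} if the following holds for every $L\in\fL$: if $\Gamma(v)\in L$, then $\Gamma(X)$ satisfies the equations of $L$.
\end{defi}

The non-generic points form a finite union of sets, each of which is the common zero set of some nonzero quadratic forms. So they form a proper algebraic subset of $V$. For $\tau\in\Or(V)$, the point $v$ is generic for $G$ if and only if $\tau v$ is generic for $\tau G\tau^{-1}$.

If $v$ is generic, then two entries of $\Gamma(v)$ agree only if the same entries of $\Gamma(X)$ agree. In particular, as in~\cite[Section~2]{MV},
\begin{equation}\label{eq:labels}
\skp{v,gv}=\skp{v,hv}\iff g+g^{-1}=h+h^{-1}\ \text{ on }V.
\end{equation}
Taking $h=1$ shows that a generic point has trivial stabilizer.

The next lemma turns a coincidence at one point into a statement that involves no choice of point.

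\begin{lemma}\label{l:specialize}
Let $V$ and $W$ be faithful representations of $G$ and $(G,*)$, with generic points $v$ and $w$. If $\Gamma(v)=\Gamma^*(w)$, then $\cS(V)=\cS^*(W)$.
\end{lemma}

\begin{proof}
The matrix $\Gamma(v)$ lies in $\cS^*(W)\in\fL$, so $\cS(V)\subseteq\cS^*(W)$. The other inclusion follows by symmetry.
\end{proof}

\section{Partial opposites}\label{sec:opp}

Let $G\leq\Or(V)$ be finite, and let $J$, $U$, $V_J$, $A$ and $Q$ be as in the introduction. On $A\times Q$ we define a group law by
\[ (a,q)*_J(b,r)=(ab,rq). \]

\begin{lemma}\label{l:detach}
The set $G$ is closed under $*_J$ if and only if $J$ is detachable. In this case $G^J$ is a subgroup of $\Or(V)$, and $g\mapsto g^J$ is an isomorphism from $(G,*_J)$ onto $G^J$.
\end{lemma}

\begin{proof}
We have $(ab,rq)=(ab,qr)(1,r^{-1}q^{-1}rq)$, and $G$ projects onto $Q$. This gives the first claim. The second holds because $(a,q)\mapsto(a,q^{-1})$ is an isomorphism from $(A\times Q,*_J)$ onto $A\times Q$.
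\end{proof}

\begin{lemma}\label{l:samegram}
For all $g,h\in G$ and $v\in V$, we have $\skp{g^Jv,h^Jv}=\skp{gv,hv}$.
\end{lemma}

\begin{proof}
Nothing changes on $U$. The space $V_J$ is an orthogonal sum of quaternionic lines. On one of them, let $g$ and $h$ act by the unit quaternions $q$ and $r$. For $x\in\HH$,
\[ \skp{qx,rx}=\re(\bar qr)\,|x|^2=\re(q\bar r)\,|x|^2=\skp{q^{-1}x,r^{-1}x}. \qedhere \]
\end{proof}

We call an automorphism of a group $B$ \textbf{inverting} if it induces the map $x\mapsto x^{-1}$ on $B/B'$.

\begin{lemma}\label{l:invert}
Let $J$ be detachable. If $Q$ or $A$ has an inverting automorphism, then $G^J\cong G$.
\end{lemma}

\begin{proof}
The group $G$ contains $1\times Q'$, and $G'\leq A'\times Q'$ projects onto $A'$. Hence $G$ contains $A'\times Q'$. Let $(a,q)\in G$.

If $\alpha$ is an inverting automorphism of $Q$, then $(a,\alpha(q)^{-1})\in G$, so $(a,\alpha(q))\in G^J$. If $\beta$ is an inverting automorphism of $A$, then $(\beta(a),q^{-1})\in G$, so $(\beta(a),q)\in G^J$. In both cases we obtain an injective homomorphism $G\to G^J$ between groups of the same order.
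\end{proof}

\section{Two group laws with the same Gram matrix}\label{sec:laws}

The following proposition is the main step towards Theorems~\ref{t:class} and~\ref{t:graph}.

\begin{prop}\label{p:laws}
Let $G\leq\Or(V)$ be finite, and let $*$ be a group law on the set $G$ with the same identity element. Suppose that
\begin{enumthm}
\item $\cS(V)\subseteq\cR^*$, and
\item for every line $S\in\Irr V$, there is a line $S'$ of $(G,*)$ with $E_S=E^*_{S'}$.
\end{enumthm}
Then $*$ equals $*_J$ for some detachable set $J$.
\end{prop}

\begin{proof}
Let $S\in\Irr V$. By Lemma~\ref{l:span} and (i), the projection $e_S$ commutes with $\lambda^*(G)$. Thus $E_S$ is invariant under $\lambda^*(G)$, and
\begin{equation}\label{eq:agree}
\lambda^*(g)\xi_S=e_S\delta_g=\lambda(g)\xi_S\quad\text{for all }g\in G.
\end{equation}

Suppose that $S$ is not a line. Then $\cR_S\subseteq\cR^*$, again by Lemma~\ref{l:span} and (i). So both $\lambda(g)$ and $\lambda^*(g)$ commute with $\cR_S$. By \eqref{eq:xi} and \eqref{eq:agree}, they agree on $E_S$.

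Suppose that $S$ is a line, and identify $E_S$ with $\K$ as in Section~\ref{sec:prelim}. By (ii), Lemma~\ref{l:sides} applies to the span of $\lambda^*(G)|_{E_S}$. Together with \eqref{eq:agree}, it shows that $\lambda^*(g)$ is multiplication by $q_S(g)$, either from the left for all $g$ or from the right for all $g$. Let $J$ be the set of quaternionic lines in $\Irr V$ for which it is from the right.

For $S\in\Irr V\setminus J$, the maps $\lambda$ and $\lambda^*$ agree on $E_S$. Hence $\lambda(g*h)=\lambda(gh)$ on $E_S$. For $S\in J$, we get
\[ q_S(g*h)=\lambda^*(g)\lambda^*(h)1=q_S(h)q_S(g)=q_S(hg). \]
Since $E_S$ is a sum of copies of $S$, the element $g*h$ acts like $gh$ on $U$ and like $hg$ on $V_J$. This means that $g*h=g*_Jh$. By Lemma~\ref{l:detach}, $J$ is detachable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:class}]
(i) By Lemma~\ref{l:samegram}, the families $(g^Jv)_g$ and $(gv)_g$ have the same Gram matrix, so an element of $\Or(V)$ maps the first to the second. The same lemma shows that $G$ and $G^J$ have the same matrix $\Gamma(X)$ up to relabeling. Hence they have the same generic points.

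(ii) Let $\iota$ be a congruence from $Gv$ to $Hw$. After composing with an element of $H$, we may assume that $\iota(v)=w$. Both stabilizers are trivial, so $\varphi(g)w=\iota(gv)$ defines a bijection $\varphi\colon G\to H$ with $\varphi(1)=1$. Let $*$ be the law on $G$ that makes $\varphi$ an isomorphism. Then $\Gamma(v)=\Gamma^*(w)$, and Lemma~\ref{l:specialize} gives
\[ \cS(V)=\cS^*(W)\subseteq\cR^*. \]
In particular, the two spaces generate the same algebra. By Lemma~\ref{l:span}, the one-dimensional simple summands of this algebra are the $\R e_S$ for the lines $S\in\Irr V$. They are also the $\R e^*_{S'}$ for the lines $S'\in\Irr W$. So both hypotheses of Proposition~\ref{p:laws} hold, and $H\cong(G,*_J)\cong G^J$ for some detachable $J$.

(iii) As $Gv$ spans $V$, the map $\tau_J$ is unique. It fixes $v$. Therefore $H_J=\tau_JG^J\tau_J^{-1}$ satisfies $H_Jv=Gv$, and $v$ is generic for $H_J$. The element of $H_J$ that sends $v$ to $gv$ acts by
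\begin{equation}\label{eq:action}
hv\mapsto\tau_J(g^Jh^Jv)=(g*_Jh)v.
\end{equation}
So $H_J$ determines the law $*_J$. This law determines $J$, because $q_S(G)$ is nonabelian for every quaternionic line $S$.

Conversely, let $v$ be generic for $H\leq\Or(V)$ and $Hv=Gv$. Apply the proof of (ii) with $w=v$ and $\iota$ the identity. For some detachable $J$, we get $\varphi(g)(hv)=\varphi(g)\varphi(h)v=(g*_Jh)v$. Comparison with \eqref{eq:action} gives $H=H_J$.
\end{proof}

\section{Small dimensions}\label{sec:small}

By Lemma~\ref{l:invert}, a counterexample needs two groups $A$ and $Q$ without inverting automorphisms. We show that there is no room for them below dimension $16$.

\begin{lemma}\label{l:one}
Let $B\leq\Sp(1)$ be finite and generated by $x$ and $y$. Then $B$ has an automorphism that inverts $x$ and $y$. Every finite subgroup of $\Sp(1)$ or of $\Or(3)$ has an inverting automorphism.
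\end{lemma}

\begin{proof}
Choose a purely imaginary unit quaternion $u$ orthogonal to the imaginary parts of $x$ and $y$. Conjugation by $u$ inverts $x$ and $y$, and so gives an inverting automorphism of $B$.

Such automorphisms descend to the finite subgroups of $\SO(3)=\Sp(1)/\{\pm1\}$. A finite subgroup of $\Or(3)$ containing $-1$ is the direct product of $\{\pm1\}$ and a subgroup of $\SO(3)$. Any other finite subgroup embeds in $\SO(3)$ by $a\mapsto\det(a)\,a$.
\end{proof}

\begin{lemma}\label{l:normal}
Let $B\leq\Sp(1)$ be finite and nonabelian, $\alpha$ an inverting automorphism of $B$, and $N$ a normal subgroup. Then $\alpha(x)\in x^{-1}[N,B]$ for all $x\in N$.
\end{lemma}

\begin{proof}
For $N=B$ this is the definition. For $N<B$, it suffices to show that $\alpha(N)=N$ and that $[N,B]$ has index at most $2$ in $N$. Note that $\alpha$ preserves every subgroup containing $B'$.

Let $B=\skp{r,s\mid r^{2m}=1,\ s^2=r^m,\ srs^{-1}=r^{-1}}$ be dicyclic, so that $B'=\skp{r^2}$. If $N\leq\skp r$, then $[N,B]$ is the group of squares of $N$, and has index at most $2$. Such an $N$ is characteristic for $m\geq3$. For $m=2$, it is trivial or contains $B'$. If $N\not\leq\skp r$, then $[N,B]=B'$, and $B'$ has index $2$ in $N$ because $|B:B'|=4$.

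If $B$ is binary polyhedral, its proper normal subgroups are among $1$, $\{\pm1\}$, $Q_8$ and $2T$, and they are characteristic. The first two have order at most $2$, and the last two satisfy $[N,B]=N$.
\end{proof}

We also need a lemma of Gasch\"utz~\cite{Gaschuetz}: if a finite group $B$ is generated by $m$ elements, then any $m$ generators of a factor group of $B$ lift to $m$ generators of $B$.

\begin{lemma}\label{l:two}
Let $B_1,B_2\leq\Sp(1)$ be finite and nonabelian. If $Q\leq B_1\times B_2$ projects onto both factors, then $Q$ has an inverting automorphism.
\end{lemma}

\begin{proof}
Write $N_1\times1=Q\cap(B_1\times1)$ and $1\times N_2=Q\cap(1\times B_2)$. By Goursat's lemma, $Q$ is the preimage of the graph of an isomorphism $B_1/N_1\cong B_2/N_2$. Choose generators $x_1,y_1$ of $B_1$. By Gasch\"utz's lemma, there are generators $x_2,y_2$ of $B_2$ such that $x=(x_1,x_2)$ and $y=(y_1,y_2)$ lie in $Q$. Then $Q$ is generated by $x$, $y$ and $N_1\times1$.

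Let $\alpha_i$ be the automorphism of $B_i$ that inverts $x_i$ and $y_i$, and put $\alpha=(\alpha_1,\alpha_2)$. Then $\alpha$ inverts $x$ and $y$. By Lemma~\ref{l:normal}, it inverts the elements of $N_1\times1$ modulo
\[ [N_1,B_1]\times1=[N_1\times1,Q]\leq Q'. \]
So $\alpha$ restricts to an inverting automorphism of $Q$.
\end{proof}

\begin{prop}\label{p:small}
If $G\leq\Or(d)$ is finite and $d\leq15$, then all partial opposites of $G$ are isomorphic to $G$.
\end{prop}

\begin{proof}
Let $J$ be detachable. If $|J|\leq2$, then $Q$ has an inverting automorphism by Lemma~\ref{l:one} or Lemma~\ref{l:two}. Otherwise $\dim V_J\geq12$ and $\dim U\leq3$, so $A$ has an inverting automorphism by Lemma~\ref{l:one}. Now apply Lemma~\ref{l:invert}.
\end{proof}

\section{Some groups constructed from a quaternary code}\label{sec:code}

Write $\F_4=\{0,1,\omega,\bar\omega\}$ and $\bar x=x^2$. An additive map $f$ between vector spaces over $\F_4$ is \emph{conjugate-linear} if $f(cx)=\bar cf(x)$ for all $c\in\F_4$. We first construct a code that is not equivalent to its conjugate. Then we build a group from which this code can be recovered.

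Let $\cC\leq\F_4^8$ be the kernel of the matrix
\[ M=\begin{pmatrix}
1&1&0&0&0&1&0&1\\
0&0&1&1&0&0&1&1\\
0&0&0&0&1&1&1&\omega
\end{pmatrix}. \]
Thus $\dim\cC=5$. We regard the columns of $M$ as points of the projective plane over $\F_4$, and name them, in order,
\[ a,\ a,\ b,\ b,\ o,\ a',\ b',\ z. \]
The line $x_2=0$ contains $o,a,a'$, and the line $x_1=0$ contains $o,b,b'$. The other lines joining two of these five points are $x_3=0$, $x_3=x_1$, $x_3=x_2$ and $x_3=x_1+x_2$, and each contains just two of them. The point $z$ lies on none of these six lines.

Hence $\{o,a,a'\}$ and $\{o,b,b'\}$ are the only collinear triples of distinct points. Every line carries at most four columns, and every point at most two.

\begin{lemma}\label{l:chiral}
No conjugate-linear bijection of\/ $\F_4^3$ permutes the eight columns of $M$ up to scalars.
\end{lemma}

\begin{proof}
Such a map fixes the point $o$, which lies in both collinear triples, and the point $z$, which lies in neither. It permutes the two double points $a$ and $b$. The linear map that exchanges the first two coordinates also permutes the columns, and it exchanges $a$ and $b$. After composing with it if necessary, we may assume that $a$ and $b$ are fixed. Then $a'$ and $b'$ are fixed as well.

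Since $a$, $b$ and $o$ are fixed, our map is $x\mapsto\diag(c_1,c_2,c_3)\bar x$ for some $c_i\neq0$. Since $a'$ and $b'$ are fixed, $c_1=c_3=c_2$. But then $z=(1:1:\omega)$ is sent to $(1:1:\bar\omega)\neq z$, a contradiction.
\end{proof}

For $I\subseteq\{1,\dots,8\}$, define
\[ h_I\colon\cC\to\F_2,\qquad h_I(x)=\sum_{i\in I}x_i\bar x_i. \]
A Hermitian form over $\F_4$ is determined by its values on the diagonal. So we may define the \emph{rank} of $h_I$ as the rank of the form $\sum_{i\in I}x_i\bar y_i$ on $\cC$.

\begin{lemma}\label{l:rank}
The rank of $h_I$ is $1$ if $|I|=1$, and at least $2$ if $|I|\geq2$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the codimension of the projection of $\cC$ in $\F_4^I$. It equals the dimension of the space of vectors in the row space of $M$ that vanish outside $I$. So $\kappa=3-\rho$, where $\rho$ is the rank of the columns outside $I$. The standard Hermitian form on $\F_4^I$ is nondegenerate, and therefore the rank of $h_I$ is at least $|I|-2\kappa$. It is clearly at most $|I|$.

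Any five columns of $M$ have rank $3$, any three have rank at least $2$, and no column is zero. Thus $\kappa=0$ for $|I|\leq3$, $\kappa\leq1$ for $|I|\leq5$, $\kappa\leq2$ for $|I|\leq7$, and $\kappa=3$ for $|I|=8$. The claim follows.
\end{proof}

The element $t=\frac12(-1+i+j+k)$ has order $3$, and $2T=Q_8\rtimes\skp t$. Conjugation by $t$ permutes $i$, $j$ and $k$ cyclically. Hence there is a homomorphism $\pi$ from $Q_8$ onto the additive group of $\F_4$, with kernel $\{\pm1\}$, such that
\[ \pi(tqt^{-1})=\omega\,\pi(q)\quad\text{for all }q\in Q_8. \]
We apply $\pi$ coordinatewise, and write $t$ also for $(t,\dots,t)\in(2T)^8$. The group
\[ P=\{q\in Q_8^8\mid\pi(q)\in\cC\} \]
has order $2^8\cdot4^5=2^{18}$ and is normalized by $t$. Let $Z=\{\pm1\}^8$. Then $Z=\{q\in P\mid q^2=1\}$ and $P/Z\cong\cC$. The homomorphisms $Z\to\{\pm1\}$ are the products $\theta_I$ of the coordinates in $I$, and
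\begin{equation}\label{eq:squares}
\theta_I(q^2)=(-1)^{h_I(\pi(q))}\quad\text{for all }q\in P.
\end{equation}

\begin{lemma}\label{l:noauto}
No automorphism of $P$ induces a conjugate-linear map on $\cC$.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ is an automorphism that induces a conjugate-linear bijection $f$ of $\cC$. Composition with $\Phi$ permutes the $\theta_I$. By \eqref{eq:squares}, there is a permutation $I\mapsto I'$ of the subsets such that $h_I\circ f=h_{I'}$.

For each $i$, the function $\ell_i(x)=\overline{f(x)_i}$ is a nonzero linear form on $\cC$, and $h_{\{i\}}\circ f=\ell_i\bar\ell_i$ has rank $1$. By Lemma~\ref{l:rank}, $\{i\}'=\{\nu(i)\}$ for a permutation $\nu$ of $\{1,\dots,8\}$. The linear forms $\ell_i$ and $x\mapsto x_{\nu(i)}$ have the same zeros on $\cC$, so they are proportional. Hence
\[ f(x)_i=c_i\,\overline{x_{\nu(i)}}\quad\text{with }c_i\neq0. \]
This formula defines a conjugate-linear bijection of $\F_4^8$ that preserves $\cC$ and permutes the coordinate axes. The matrix $M$ identifies $\F_4^8/\cC$ with $\F_4^3$. The induced map of $\F_4^3$ permutes the columns of $M$ up to scalars, contrary to Lemma~\ref{l:chiral}.
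\end{proof}

Let $p\equiv1\pmod3$ be a prime, and let $\zeta$ be an integer of order $3$ modulo $p$. Put $\eta=e^{2\pi\sqrt{-1}/p}$, and let $C_p$ be the group generated by $\gamma=\diag(\eta,\eta^\zeta,\eta^{\zeta^2})$, acting on $\C^3$. Let $\sigma$ be the cyclic permutation matrix with $\sigma\gamma\sigma^{-1}=\gamma^\zeta$. With $s_\pm=(\sigma,t^{\pm1})$, we define
\[ G_p^\pm=(C_p\times P)\rtimes\skp{s_\pm}\ \leq\ \Or(\C^3\oplus\HH^8)=\Or(38). \]
Here $(2T)^8$ acts on $\HH^8$ by left multiplication. Both groups have order $3p\cdot2^{18}$.

\begin{thm}\label{t:example}
The group $G_p^-$ is a partial opposite of $G_p^+$, and the two groups are not isomorphic.
\end{thm}

\begin{proof}
No coordinate vanishes on $\cC$, so $G_p^+$ acts on each summand $\HH$ through the whole group $2T$. Let $J$ be the set of these quaternionic lines. None of them occurs in $\C^3$, on which the group acts through a factor group of odd order. Thus $V_J=\HH^8$ and $Q=P\skp t$. Since $Q'\leq P$, the set $J$ is detachable, and clearly $(G_p^+)^J=G_p^-$.

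Suppose that $\Phi\colon G_p^+\to G_p^-$ is an isomorphism. It preserves the normal Sylow subgroups $C_p$ and $P$. Conjugation by $s_+$ raises every element of $C_p$ to the power $\zeta$, and hence so does conjugation by $\Phi(s_+)$. This forces $\Phi(s_+)\in s_-(C_p\times P)$.

Now $s_+$ acts on $P/Z\cong\cC$ as multiplication by $\omega$, while every element of $s_-(C_p\times P)$ acts as multiplication by $\bar\omega$. So the additive map $f$ that $\Phi$ induces on $\cC$ satisfies $f(\omega x)=\bar\omega f(x)$. It is therefore conjugate-linear, which contradicts Lemma~\ref{l:noauto}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Take $G=G_7^+$ and $H=G_7^-$, acting trivially on $d-38$ further coordinates, and apply Theorems~\ref{t:example} and~\ref{t:class}(i).
\end{proof}

\begin{remark}
The orbits can be made equal as sets. The isometry $\tau_J$ fixes $v$, and $Gv$ is the orbit of $v$ under $\tau_JH\tau_J^{-1}$. For any notion of genericity that is invariant under conjugation, $v$ is generic for this conjugate as soon as it is generic for $H$.
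\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:count}]
The first claim follows from Theorem~\ref{t:class}(ii) and Proposition~\ref{p:small}. The upper bound also follows from Theorem~\ref{t:class}(ii), since at most $\lfloor d/4\rfloor$ different quaternionic lines occur in $\R^d$.

For the lower bound, let $m=\lfloor d/38\rfloor$, and choose distinct primes $p_1,\dots,p_m\equiv1\pmod3$. For $\epsilon\in\{+,-\}^m$, put
\[ G^\epsilon=G_{p_1}^{\epsilon_1}\times\dots\times G_{p_m}^{\epsilon_m}\leq\Or(d). \]
These $2^m$ groups are partial opposites of $G^{(+,\dots,+)}$. By Theorem~\ref{t:class}(i), suitable conjugates of them have a common generic orbit. It remains to recover each factor from the abstract group $G^\epsilon$.

We claim that $G_p^\pm$ is generated by its elements of order $3$. The subgroup they generate is normal and contains $s_\pm$. So it contains $[C_p,s_\pm]=C_p$ and $[P,s_\pm]$. The latter group maps onto $\cC$, because $\omega^{\pm1}-1\neq0$. Since $q^2$ depends only on $\pi(q)$, it contains the squares of all elements of $P$. These squares generate $Z$, by \eqref{eq:squares} and Lemma~\ref{l:rank}. Hence $[P,s_\pm]=P$, and the claim follows.

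The centralizer of $C_p$ in $G_p^\pm$ is $C_p\times P$, which has no element of order $3$. Therefore the $i$th factor of $G^\epsilon$ is generated by those elements of order $3$ that centralize the normal Sylow $p_j$-subgroup for all $j\neq i$. An isomorphism $G^\epsilon\to G^{\epsilon'}$ thus maps each factor onto the corresponding factor, and $\epsilon=\epsilon'$ by Theorem~\ref{t:example}.
\end{proof}

\section{Gram graphs}\label{sec:graph}

When only the Gram graph is known, Lemma~\ref{l:specialize} is not available. We verify the hypotheses of Proposition~\ref{p:laws} in another way, using the following fact.

\begin{lemma}\label{l:quadric}
Let $S$ be a line of $G$ such that $q_S(G)$ is neither cyclic of order $4$ nor dicyclic. Then no nonzero real quadratic form on $\K$ vanishes on $q_S(G)$.
\end{lemma}

\begin{proof}
This is clear for $\K=\R$. For $\K=\C$, the set $q_S(G)$ is a regular $m$-gon with $m\geq3$ and $m\neq4$. Its vertices span at least three different lines through the origin, while a nonzero binary quadratic form vanishes on at most two.

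For $\K=\HH$, we may assume that $q_S(G)$ contains $2T$. A form that vanishes at $1,i,j,k$ has no square terms. If it also vanishes at all points $\pm1\pm i\pm j\pm k$, it has no mixed terms either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:graph}]
Let $Gv$ and $Hw$ be the two generic orbits. After composing with an element of $H$, we may assume that the isomorphism of Gram graphs sends $v$ to $w$. As before, we obtain a bijection $\varphi\colon G\to H$ with $\varphi(1)=1$, and a law $*$ on $G$ for which $\varphi$ is an isomorphism.

Partition $G\times G$ according to the values of the entries of $\Gamma(v)$. By assumption, $\Gamma^*(w)$ gives the same partition. Let $\cJ$ be the space of matrices that are constant on the parts. The partition is invariant under the left translations of both laws, and $v$ is generic. Hence
\[ \cS(V)\subseteq\cJ\subseteq\cR\cap\cR^*. \]
This is hypothesis (i) of Proposition~\ref{p:laws}.

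To verify (ii), let $S\in\Irr V$ be a line, and write $E=E_S$, $e=e_S$ and $\xi=\xi_S$. As $e\in\cR^*$, the space $E$ is invariant under $\lambda^*(G)$, and \eqref{eq:agree} holds. Write $g\sim h$ if $(1,g)$ and $(1,h)$ lie in the same part. By \eqref{eq:labels}, applied to $H$, this means that
\[ \varphi(g)+\varphi(g)^{-1}=\varphi(h)+\varphi(h)^{-1}. \]
So the relation $\sim$ is invariant under conjugation in $(G,*)$.

For $g\sim h$, consider the quadratic form
\[ y\mapsto\skp{y,\lambda^*(g)y}-\skp{y,\lambda^*(h)y} \]
on $E$. Its value at $\xi$ is $e_{1,g}-e_{1,h}$, which is zero because $e\in\cJ$. Applying this to the conjugates of $g$ and $h$, we see that the form vanishes on $\lambda^*(G)\xi=q_S(G)$. By Lemma~\ref{l:quadric}, it is zero. Thus the Gram matrix of every orbit of $(G,*)$ in $E$ lies in $\cJ$, that is,
\[ \cS^*(E)\subseteq\cJ\subseteq\cR. \]

Let $S'$ be an irreducible constituent of $E$ under $\lambda^*$, and put $e'=e^*_{S'}$. Then $ee'\neq0$, and $e'\in\cR$ by Lemma~\ref{l:span}.

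Suppose that $S'$ is not a line. The same lemma then gives $\cR^*_{S'}\subseteq\cR$. Since $e$ lies in $\cR^*$ and is central in $\cR$, the product $ee'$ is a nonzero central idempotent of the simple algebra $\cR^*_{S'}$. So $ee'=e'$, and $\cR^*_{S'}\subseteq e\cR=\cR_S$. This is impossible, because $\cR_S$ is a division algebra and $\cR^*_{S'}$ has zero divisors.

Hence $S'$ is a line. The space $E^*_{S'}$ is irreducible under $\lambda^*$ and meets $E$ nontrivially, so it is contained in $E$. It is invariant under $\lambda$, because $e'\in\cR$. As $E$ is irreducible under $\lambda$, we get $E=E^*_{S'}$. Proposition~\ref{p:laws} now shows that $H\cong G^J$ for some detachable $J$.

Finally, if $G$ is perfect or $4\nmid|G|$, then $G$ has no factor group that is cyclic of order $4$ or dicyclic. In the first case $Q$ is perfect, so its identity map is inverting, and Lemma~\ref{l:invert} applies. In the second case $G$ has no quaternionic lines, so $J$ is empty.
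\end{proof}

\section{Open questions}

Theorem~\ref{t:class} reduces the recovery of a group from one generic orbit to an isomorphism problem for partial opposites. We have not determined the first dimension in which recovery fails.

\begin{question}
What is the smallest $d$ with $N(d)>1$?
\end{question}

By Theorem~\ref{t:count}, it lies between $16$ and $38$. By Lemma~\ref{l:invert}, the main task is to find the smallest number of finite subgroups of $\Sp(1)$ that have a subdirect product without an inverting automorphism.

\begin{question}
Does Theorem~\ref{t:graph} hold without the assumption on the constituents?
\end{question}

The excluded constituents are exactly the lines whose orbits lie on a quadratic cone: the square, and the union of two regular polygons in orthogonal planes. For these, the conclusion of Lemma~\ref{l:quadric} is false, so a different argument would be needed.

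\begin{thebibliography}{99}

\bibitem{AM}
S.~Alimirzaei and D.~W. Morris, \emph{Colour-permuting automorphisms of complete Cayley graphs}, arXiv:2404.09367.

\bibitem{Babai}
L.~Babai, \emph{Symmetry groups of vertex-transitive polytopes}, Geom. Dedicata \textbf{6} (1977), 331--337.

\bibitem{BS}
B.~G. Bodmann and R.~Sabnam, \emph{Single-orbit recovery of groups via an optimization principle}, arXiv:2609.28301.

\bibitem{CS}
J.~H. Conway and D.~A. Smith, \emph{On Quaternions and Octonions}, A~K Peters, 2003.

\bibitem{FL16}
E.~Friese and F.~Ladisch, \emph{Affine symmetries of orbit polytopes}, Adv. Math. \textbf{288} (2016), 386--425, arXiv:1411.0899.

\bibitem{FL18}
E.~Friese and F.~Ladisch, \emph{Classification of affine symmetry groups of orbit polytopes}, J.~Algebraic Combin. \textbf{48} (2018), 481--509, arXiv:1608.06539.

\bibitem{Gaschuetz}
W.~Gasch\"utz, \emph{Zu einem von B.~H. und H.~Neumann gestellten Problem}, Math. Nachr. \textbf{14} (1955), 249--252.

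\bibitem{MV}
D.~G. Mixon and B.~Vose, \emph{Recovering a group from few orbits}, arXiv:2411.17434.

\bibitem{Serre}
J.-P. Serre, \emph{Linear Representations of Finite Groups}, Graduate Texts in Mathematics 42, Springer, 1977.

\bibitem{Szabo}
Z.~I. Szab\'o, \emph{Locally non-isometric yet super isospectral spaces}, Geom. Funct. Anal. \textbf{9} (1999), 185--214.

\bibitem{VW}
R.~Vale and S.~Waldron, \emph{The symmetry group of a finite frame}, Linear Algebra Appl. \textbf{433} (2010), 248--262.

\end{thebibliography}
\end{document}
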